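\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Jcal}{{\mathcal J}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dr}{drift}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
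\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Pathwise uniqueness for polynomial diffusions on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial diffusion on the unit ball is determined in law by its coefficients, but its volatility has a square root singularity at the boundary. Larsson and Pulido obtained pathwise uniqueness under three restrictions: the tangential part of the generator is a sum of squares, the remaining drift and noise are isotropic, and the ratio of mean reversion to variance exceeds $\sqrt2-1$. We remove all three. Every polynomial diffusion on the ball, in any dimension and from any starting point, is the pathwise unique strong solution of an explicit stochastic differential equation. No ellipticity is needed, and the inward drift may vanish on part of the boundary. In particular, pathwise uniqueness holds for Swart's equation $dX_t=-\kappa X_t\,dt+\sqrt{2(1-\|X_t\|^2)}\,dW_t$ for every $\kappa\ge0$, which settles the range left open by Swart and DeBlassie.
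\\[2ex]
\noindent\textbf{MSC2020 subject classifications:} 60H10, 60J60.
\end{abstract}

\section{Introduction}

A diffusion is called polynomial if its generator maps polynomials to polynomials without raising the degree. Its moments are then available in closed form, which accounts for the use of these processes in finance and elsewhere; see \citet{CKT} and \citet{FL}. On a compact state space the moments determine the law. They do not tell us whether the process is a function of the Brownian motion that drives it. The present paper answers this question for the closed unit ball $\Bcal^d$, and hence for every solid ellipsoid.

Write $p(x)=1-\|x\|^2$ and let $\Scal^{d-1}$ be the unit sphere. By \citet[Theorem~2.1]{LP}, the polynomial diffusions on $\Bcal^d$ are those with generator $\Gcal=\frac12\tr(a\nabla^2)+b^\top\nabla$, where
\begin{equation}\label{eq:ab}
a(x)=p(x)\alpha+c(x),\qquad b(x)=b_0+Bx,\qquad \Gcal p\ge0\ \text{ on }\Scal^{d-1}.
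\end{equation}
Here $\alpha$ is positive semidefinite, $b_0\in\R^d$, and $B\in\R^{d\times d}$. The map $c$ belongs to the cone $\Ccal_+$ of matrices of quadratic forms such that $c(x)$ is positive semidefinite and $c(x)x=0$ for all $x\in\R^d$. We study $\Bcal^d$-valued solutions of
\begin{equation}\label{eq:SDE}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,
\end{equation}
where $\sigma\sigma^\top=a$ and $W$ is an $n$-dimensional Brownian motion.

The basic example is
\begin{equation}\label{eq:Swart}
dX_t=-\kappa X_t\,dt+\nu\sqrt{1-\|X_t\|^2}\,dW_t,\qquad \kappa\ge0,\quad\nu>0.
\end{equation}
For $d=1$ the theorem of \citet{YW} applies, and for $\kappa=0$ the process stops at the boundary. For $d\ge2$, \citet{Swart} proved pathwise uniqueness when $\kappa/\nu^2\ge1/2$. \citet{DeB} extended this to $\kappa/\nu^2>\sqrt2-1$ and posed the remaining range as an open problem. He also pointed out that his method does not cover Swart's variant with drift $\kappa(\theta-X_t)$. The same threshold appears in \citet{MMU}, who treat equations related to projections of spherical Brownian motion. \citet[Theorem~4.6]{LP} kept the threshold and added tangential noise to \eqref{eq:Swart}, assuming that the biquadratic form $y^\top c(x)y$ is a sum of squares. They left open the case of general $\alpha$, $b_0$ and $B$, and asked whether polynomial diffusions on the ball can be realized through equations with pathwise uniqueness. We know of no later improvement of the threshold. Recent work of \citet{XX} on square root equations in the orthant also requires a lower bound on the inward drift.

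The sum of squares assumption is a real restriction. By \citet[Theorem~3.5]{LP} it is automatic for $d\le4$ and can fail for $d\ge6$. It can also fail in the case $d=5$ left open there. Indeed, the forms $y^\top c(x)y$ are the nonnegative quadratic forms on the Grassmannian of two-planes, for which this is due to \citet{Zoltek}; see also \citet{BSV} and the stronger results of \citet{BKM}. A theory that covers all of \eqref{eq:ab} must therefore do without sums of squares.

Our results are as follows. In Section~\ref{S:main} we single out a class of admissible matrices $\sigma$ and state that pathwise uniqueness holds for each of them, with no condition on the coefficients beyond \eqref{eq:ab}; see Theorem~\ref{T:main}. An admissible $\sigma$ always exists, so both questions of Larsson and Pulido have a positive answer, and \eqref{eq:Swart} is settled for all parameters; see Corollary~\ref{C:main}. Section~\ref{S:compare} first gives a short argument for the case where the noise normal to the boundary is non-degenerate. This case includes \eqref{eq:Swart}, and the coefficients need not be polynomial; see Proposition~\ref{P:nondeg}. The general case is then reduced to an estimate for an auxiliary linear equation, which is proved in Section~\ref{S:proofs}.

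We use the following notation. The cone of positive semidefinite $d\times d$ matrices is $\S^d_+$, and $M^{1/2}$ is the positive semidefinite square root of $M$. Vectors and matrices carry the Euclidean norm. The $dt$ coefficient of an It\^o process $F$ is written $\dr(F)$, and time subscripts are often dropped. Filtrations satisfy the usual conditions, and solutions of \eqref{eq:SDE} are always $\Bcal^d$-valued.

\section{Pathwise uniqueness and strong existence}\label{S:main}

Pathwise uniqueness is a property of $\sigma$ and not only of $a$. We require Lipschitz continuity as a function of the point $(x,\sqrt{p(x)})$ on the upper hemisphere of $\R^{d+1}$.

\begin{definition}
A map $\sigma:\Bcal^d\to\R^{d\times n}$ is \emph{admissible} if there are a map $g:\Bcal^d\to\R^n$ and a constant $L$ such that, for all $x,\wt x\in\Bcal^d$, one has $\sigma(x)^\top x=-\sqrt{p(x)}\,g(x)$ and
\begin{equation}\label{eq:adm}
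\|\sigma(x)-\sigma(\wt x)\|+\|g(x)-g(\wt x)\|\le L\Big(\|x-\wt x\|+\big|\sqrt{p(x)}-\sqrt{p(\wt x)}\big|\Big).
\end{equation}
\end{definition}

Here is the main result. Its proof occupies Sections~\ref{S:general} and~\ref{S:proofs}.

\begin{theorem}\label{T:main}
Let $a$ and $b$ satisfy \eqref{eq:ab}, and let $\sigma$ be admissible with $\sigma\sigma^\top=a$. Then pathwise uniqueness holds for \eqref{eq:SDE}, and there is a strong solution for every initial condition in $\Bcal^d$.
\end{theorem}

To produce admissible matrices we use a classical result of Freidlin and of Phillips and Sarason; see \citet[Theorem~5.2.3]{SV}.

\begin{lemma}\label{L:root}
If $M:\R^k\to\S^d_+$ is $C^2$ with bounded second derivatives, then $M^{1/2}$ is Lipschitz. The Lipschitz constant depends only on $k$, $d$, and the bound on the second derivatives.
\end{lemma}

Multiplying by a cutoff function, one sees that a smooth $\S^d_+$-valued map on an open set has a locally Lipschitz square root.

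\begin{proposition}\label{P:adm}
Let $a$ be as in \eqref{eq:ab}. The following matrices are admissible and satisfy $\sigma\sigma^\top=a$:
\begin{enumerate}
\item The block matrix $\sigma=(\sqrt p\,\alpha^{1/2}\ \ \rho)$, for any Lipschitz $\rho$ with $\rho\rho^\top=c$. One can always take $\rho=c^{1/2}$.
\item The matrix $\sigma=a^{1/2}$, provided $\alpha$ is a multiple of $\Id$ or $c$ has constant rank on $\Scal^{d-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): Since $\|\rho(x)^\top x\|^2=x^\top c(x)x=0$, we can take $g(x)=(-\alpha^{1/2}x,0)$. The map $c^{1/2}$ is Lipschitz by Lemma~\ref{L:root}.

(ii): Lemma~\ref{L:root}, applied to $M(x,r)=c(x)+r^2\alpha$, gives the bound on $\sigma$ in \eqref{eq:adm}. If $\alpha=\nu^2\Id$ with $\nu\ge0$, then $a(x)x=\nu^2p(x)x$, so $g(x)=-\nu x$.

Now let $c$ have constant rank on the sphere, and hence on $\R^d\setminus\{0\}$. For $(x,s)$ near $\Scal^{d-1}\times\{0\}$, let $\Pi(x,s)$ be the spectral projection of $c(x)+s\alpha$ for the eigenvalues close to zero. It is smooth, and $(c+s\alpha)\Pi$ vanishes at $s=0$. Hence $(c+s\alpha)\Pi=sN(x,s)$ with $N$ smooth and $N(x,r^2)\in\S^d_+$. Since $Mx=r^2\alpha x$, we obtain for small $r\ge0$
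\[
M^{1/2}x=r\Big(N(x,r^2)^{1/2}x+rM^{-1/2}(\Id-\Pi(x,r^2))\alpha x\Big),
\]
with the inverse taken on the range of $\Id-\Pi$. The expression in large parentheses is locally Lipschitz in $(x,r)$, and at $r=\sqrt{p(x)}$ it defines $-g(x)$ near the boundary. In the interior, $g=-\sigma x/\sqrt p$ is locally Lipschitz. Compactness of the hemisphere gives \eqref{eq:adm}.
\end{proof}

\begin{corollary}\label{C:main}
Each of the following equations has a pathwise unique strong solution for every initial condition in $\Bcal^d$. Here $W$ and $\wh W$ are independent Brownian motions.
\begin{enumerate}
\item For arbitrary coefficients satisfying \eqref{eq:ab},
\[
dX_t=(b_0+BX_t)\,dt+\sqrt{p(X_t)}\,\alpha^{1/2}dW_t+c(X_t)^{1/2}d\wh W_t.
\]
\item For $\alpha\in\S^d_+$, skew-symmetric $A_0,\ldots,A_k$, and $b_0,\wh B$ with $b_0^\top x+x^\top\wh Bx\le0$ on $\Scal^{d-1}$,
\[
dX_t=(b_0+\wh BX_t)\,dt+\sqrt{p(X_t)}\,\alpha^{1/2}dW_t+A_0X_t\,dt+\sum_{i=1}^kA_iX_t\circ d\wh W^i_t.
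\]
\item Equation \eqref{eq:Swart} for all $\kappa\ge0$, and its variant with drift $\kappa(\theta-X_t)$ for all $\theta\in\Bcal^d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{T:main} with Proposition~\ref{P:adm}(i). In (ii), the It\^o form has $\rho(x)=(A_1x\ \cdots\ A_kx)$ and $B=\wh B+A_0+\frac12\sum_{i\ge1}A_i^2$, so that $\Gcal p=-2(b_0^\top x+x^\top\wh Bx)$ on the sphere. Part (iii) is a special case of (ii).
\end{proof}

Part (i) realizes every polynomial diffusion on the ball. Part (ii) is the general equation that \citet[Theorem~4.2]{LP} associate with a sum of squares representation.

\begin{remark}
If $c=\rho\rho^\top$ with $\rho$ differentiable at the origin, then $\lim_{t\to0}\rho(tx)/t$ is a linear factor of $c$, and $y^\top c(x)y$ is a sum of squares. For $d\ge5$ we are therefore forced to work with non-smooth $\rho$. We also note that we do not decide pathwise uniqueness for the particular choice $\sigma=a^{1/2}$ outside the cases in Proposition~\ref{P:adm}(ii).
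\end{remark}

\section{Comparing two solutions}\label{S:compare}

Let $\sigma$ be admissible. By a \emph{pair} we mean two solutions $X,\wt X$ of \eqref{eq:SDE} on the same filtered space, with the same $W$ and with $X_0=\wt X_0$. Its \emph{separation time} is $T_*=\inf\{t:X_t\ne\wt X_t\}$. If $\P(T_*<\infty)>0$, then conditioning on this event and shifting time by $T_*$ gives another pair. Hence:
\begin{equation}\label{eq:restart}
\text{if pathwise uniqueness fails, there is a pair with $T_*=0$ almost surely.}
\end{equation}

Given a pair, write $Y=p(X)$, $R=\sqrt Y$, $g=g(X)$, $\sigma=\sigma(X)$, and mark the corresponding quantities for $\wt X$ with a tilde. Set
\begin{gather*}
D=\|X-\wt X\|,\qquad u=Y-\wt Y,\qquad v=R-\wt R,\qquad Z=\tfrac12(Y+\wt Y),\qquad S=\tfrac12(R+\wt R),\\
\gamma=\|g\|,\qquad \delta=\wt R(\wt g-g),\qquad \zeta=Rg+\wt R\wt g=2Sg+\delta.
\end{gather*}
From now on, $C$ denotes a constant that depends only on $b$ and $\sigma$ and may change from line to line. We have
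\begin{equation}\label{eq:elem}
u=2Sv,\qquad S^2\le Z\le2S^2,\qquad v^2\le|u|\le2Z,\qquad\|\delta\|\le CS(D+|v|).
\end{equation}
It\^o's formula gives $dY=\Gcal p(X)\,dt+2Rg^\top dW$. Thus the martingale parts of $u$ and $Z$ have integrands $2vg-2\delta$ and $\zeta$, respectively. Moreover, by \eqref{eq:adm},
\begin{equation}\label{eq:D}
\dr(D^2)\le C(D^2+v^2).
\end{equation}
The whole difficulty is to control $v^2$.

\subsection{Non-degenerate normal noise}

If $g$ does not vanish on the sphere, then $v^2$ is controlled by the quadratic variation of $u$, and a first moment bound on $u$ suffices. In this subsection only, we do not assume \eqref{eq:ab}.

\begin{proposition}\label{P:nondeg}
Let $\sigma$ be admissible. Suppose that $b$, $g$ and $\tr(\sigma\sigma^\top)$ are Lipschitz on $\Bcal^d$, and that $g$ has no zero on $\Scal^{d-1}$. Then pathwise uniqueness holds for \eqref{eq:SDE}.
\end{proposition}

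\begin{proof}
Suppose not, and take a pair as in \eqref{eq:restart}. It starts on the sphere, because the coefficients are locally Lipschitz in the interior. Let $T_g>0$ be the first time that $\gamma\le\frac12\min_{\Scal^{d-1}}\|g\|$. For $\varepsilon,t\in(0,1)$ put
\[
T=t\wedge T_g\wedge\inf\{s:D_s\ge\varepsilon\text{ or }|u_s|\ge\varepsilon\sqrt t\}.
\]
Let $F=(u^2+\varepsilon^2Y^2+\eta^2)^{1/2}$ with $\eta>0$, and note that $Z\le2F/\varepsilon$. Since $\Gcal p$ is Lipschitz, It\^o's formula gives on $[0,T]$
\[
\dr(F)\le C\varepsilon+\frac{2\varepsilon^2Y\wt Y\|\wt Rg-R\wt g\|^2}{F^3}+\frac{C\eta^2Z}{F^3}.
\]
The middle term is at most $C\varepsilon$, because
\[
Y\wt Y\|\wt Rg-R\wt g\|^2\le CY\wt Y(v^2+\varepsilon^2Y)\le CZ(u^2+\varepsilon^2Y^2)\le CF^3/\varepsilon.
\]
The last term is bounded by $C/\varepsilon$ and tends to zero pointwise as $\eta\to0$. Since $F_0=\eta$, we get $\E|u_T|\le C\varepsilon t$, and so $\P(|u_T|\ge\varepsilon\sqrt t)\le C\sqrt t$.

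Next, $|u|\le\varepsilon\sqrt t$ and $|\dr(u)|\le C\varepsilon$ on $[0,T]$. It\^o's formula for $u^2$ therefore yields $\E\int_0^T\|vg-\delta\|^2ds\le C\varepsilon^2t$. Since $\|\delta\|\le C\varepsilon$ and $\gamma$ is bounded below on this interval, $\E\int_0^Tv^2ds\le C\varepsilon^2t$. By \eqref{eq:D} and Markov's inequality, $\P(D_T\ge\varepsilon)\le Ct$. Altogether,
\[
\P\Big(\sup_{s\le t\wedge T_g}D_s\ge\varepsilon\Big)\le C\sqrt t.
\]
Since $T_*=0$, the left-hand side tends to one as $\varepsilon\to0$. This is a contradiction for small $t$.
\end{proof}

The proposition already gives the uniqueness in Corollary~\ref{C:main}(iii). It also removes the threshold $\sqrt2-1$ from \citet[Theorem~1.1]{DeB} and from the pathwise uniqueness theorem of \citet{MMU}.

\subsection{The general case}\label{S:general}

For the rest of the paper we work under the assumptions of Theorem~\ref{T:main}; Proposition~\ref{P:nondeg} will not be used. From $a(x)x=p(x)\alpha x$ and continuity we obtain
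\begin{equation}\label{eq:g}
\|g(x)\|=\|\alpha^{1/2}x\|,\qquad\sigma(x)g(x)=-\sqrt{p(x)}\,\alpha x.
\end{equation}
Thus $g$ has zeros on the sphere whenever $\alpha$ is singular. The drift condition in \eqref{eq:ab} enters through the following standard form of the S-lemma.

\begin{lemma}\label{L:h}
There are $\mu\in\R$ and an affine map $h:\R^d\to\R^{d+1}$ such that $\Gcal p=\|h\|^2+\mu p$.
\end{lemma}

\begin{proof}
Let $x_*$ minimize the quadratic polynomial $\Gcal p$ on the sphere, with Lagrange multiplier $\mu$. Then $\Gcal p(x)-\mu p(x)=\Gcal p(x_*)+(x-x_*)^\top M(x-x_*)$ for a symmetric matrix $M$. The last term is nonnegative for $x\in\Scal^{d-1}$, and the multiples of the chords $x-x_*$ are dense in $\R^d$. Hence $M\in\S^d_+$, and we take $h(x)=(\sqrt{\Gcal p(x_*)},M^{1/2}(x-x_*))$.
\end{proof}

We write $h=h(X)$ and $\wt h=h(\wt X)$. Following \citet{Swart} and \citet{DeB}, we add to $D^2$ a term that compares the distances of the two solutions to the boundary. Swart's term is $v^2$, which is comparable to $u^2/Z$; a similar quotient is used by \citet{XX}. Our modification is to enlarge the denominator by a process that is subject to the same multiplicative noise as $u$.

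Fix a large number $\lambda$, put $w=e^{-\lambda}$, and let $0<\varepsilon\le\sqrt w$. Constants $C$ never depend on $\lambda$, $\varepsilon$, or the pair, and ``large'' means larger than such a constant. Define $P$ by $P_0=0$ and
\begin{equation}\label{eq:P}
dP=\Big(2\gamma^2-\big(\lambda+4\gamma^2w^{-1}\1_{\{S\le\varepsilon\}}\big)P\Big)dt+P\,\ell^\top dW,\qquad\ell=\frac gS\,\1_{\{S>\varepsilon\}}.
\end{equation}
This is a linear equation with bounded coefficients and a nonnegative source. Hence $P\ge0$, and all moments of $\sup_{t\le1}P_t$ are finite. Set
\[
U=\varepsilon^2+Z+P,\qquad V=u^2/U.
\]

\begin{lemma}\label{L:V}
One has $\dr(V)\le C\big(D^2+\lambda V+\1_{\{0<S\le\varepsilon\}}\big)$.
\end{lemma}

\begin{proof}
Put $\theta=u/U$, so that $|\theta|\le2$ and $\theta^2U=V$. By It\^o's formula,
\begin{equation}\label{eq:ItoV}
\dr(V)=2\theta\dr(u)-\theta^2\dr(U)+\frac{\|\Gamma\|^2}U,\qquad\Gamma=2vg-2\delta-\theta(\zeta+P\ell).
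\end{equation}
Every term vanishes where $S=0$, so assume $S>0$. We have
\[
2\theta\big(\|h\|^2-\|\wt h\|^2\big)-\tfrac12\theta^2\big(\|h\|^2+\|\wt h\|^2\big)\le4\|h-\wt h\|^2\le CD^2.
\]
By Lemma~\ref{L:h} and \eqref{eq:P}, the first two terms in \eqref{eq:ItoV} therefore add up to at most
\begin{equation}\label{eq:firsttwo}
CD^2+(3|\mu|+\lambda)V-2\theta^2\gamma^2+4\gamma^2w^{-1}V\1_{\{S\le\varepsilon\}}.
\end{equation}
If $S\le\varepsilon$, then $V\le4Z\le8w$ and $\|\Gamma\|^2\le CS^2\le CU$, which gives the claim. If $S>\varepsilon$, then $2vg=\theta U\ell$, so
\[
\Gamma=\theta\,\frac{\varepsilon^2+Z-2S^2}{S}\,g-(2+\theta)\delta.
\]
Here $|\varepsilon^2+Z-2S^2|\le S^2$. Using \eqref{eq:elem} and $S^2\le U$, we get
\[
\|\Gamma\|^2/U\le2\theta^2\gamma^2+32\|\delta\|^2/U\le2\theta^2\gamma^2+C(D^2+V).
\]
The term $2\theta^2\gamma^2$ cancels against the corresponding term in \eqref{eq:firsttwo}.
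\end{proof}

To recover $v^2$ from $V$, we need to know that $P$ is not much larger than $Z$. Define
\[
I_t=\int_0^tD_s^2\,ds,\qquad\wh Z=Z+\lambda^2I,\qquad Q=\frac P{w+\wh Z}.
\]
The following estimate is proved in Section~\ref{S:proofs}.

\begin{proposition}\label{P:key}
For all large $\lambda$, all $\varepsilon\in(0,\sqrt w]$ and all $t\le1$, one has $\E[Q_t]\le C\lambda^2$.
\end{proposition}

We conclude with a logarithmic functional of the kind used by \citet{CDL} and \citet{CJ}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $Z\ge w+\lambda^2I$, then \eqref{eq:elem} gives $v^2\le u^2/(2Z)\le VU/(w+\wh Z)\le V(1+Q)$. Otherwise $v^2\le2Z\le2(w+\lambda^2I)$. In both cases,
\[
v^2\le V(1+Q)+2(w+\lambda^2I).
\]
Let $N=w+D^2+\lambda V+\lambda I$, so that $N\ge N_0=w$. By \eqref{eq:D} and Lemma~\ref{L:V},
\[
\dr(\log N)\le\frac{\dr(N)}N\le C\Big(\lambda+\frac Q\lambda\Big)+\frac{C\lambda}w\1_{\{0<S\le\varepsilon\}}.
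\]
The martingale part of $\log N$ has a bounded integrand. Fix $r,t\in(0,1)$, and stop at time $t$ or when $D$ first reaches $r$. In the latter case $\log(N/w)\ge\lambda+2\log r$. Proposition~\ref{P:key} then yields
\[
(\lambda+2\log r)\,\P\Big(\sup_{s\le t}D_s\ge r\Big)\le C\lambda t+\frac{C\lambda}w\,\E\int_0^1\1_{\{0<S_s\le\varepsilon\}}\,ds.
\]
Let $\varepsilon\to0$; the last term vanishes by dominated convergence. Now divide by $\lambda$, let $\lambda\to\infty$, and finally let $r\to0$. The result is $\P(T_*<t)\le Ct$ for every pair. By \eqref{eq:restart}, pathwise uniqueness holds.

The martingale problem for $\Gcal$ has a $\Bcal^d$-valued solution from every starting point, by \citet[Theorem~2.1]{LP}. Hence \eqref{eq:SDE} has a weak solution, and this solution is strong by the theorem of \citet{YW}.
\end{proof}

\section{Proof of Proposition~\ref{P:key}}\label{S:proofs}

We first describe the idea. Weighting the probability measure by $P$ adds roughly $2\gamma^2$ to the drift of $Z$. Then $Z$ resembles a squared Bessel process of dimension at least two, run with the clock $\int\gamma^2dt$, and the expectation of $1/(w+Z)$ should grow only logarithmically in $1/w$. The complication is that the clock may be arbitrarily slow and is not independent of $Z$. We therefore predict it by means of a diffusion from which the noise $p(x)\alpha$ has been removed, and we use a Bessel supersolution that is strict enough to absorb the prediction error.

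\subsection{A strict supersolution}

For $y\ge0$ and $q\in[w,1]$, write $z=y+q$ and define
\[
K(y,q)=\frac1z+\frac{8q}{z^2}+80e^{10}\Big(1+\log\frac qw\Big)\frac{e^{-y/(2q)}}q.
\]
Subscripts $y$ and $q$ denote partial derivatives. Let $\Hcal K=K_q-2yK_{yy}-2K_y$.

\begin{lemma}\label{L:K}
There is a numerical constant $C_0$ such that the following hold for $\lambda\ge1$:
\begin{enumerate}
\item $1/z\le K\le C_0\lambda/z$.
\item $K_{yy}\ge0$, \ $K/(2z)\le-K_y\le2K/w$, \ and \ $K_q\ge2K_y$.
\item $\Hcal K\ge z^{-2}\ge K/(C_0\lambda z)$.
\item $|\partial_y^i\partial_q^jK|\le C_0\lambda^{1/8}z^{-i-j}K$ for $i+j\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=y/q$, so that $z=(1+\eta)q$. Let $H=q^{-1}e^{-\eta/2}$, and let $K^*$ be the third term of $K$. Part (i) holds because $0\le\log(q/w)\le\lambda$ and $zH$ is bounded. We have $H_y=-H/(2q)$ and $H_q=(\eta/2-1)H/q$. From these identities one sees that each of the three terms of $K$ satisfies (ii), and that $\Hcal H=0$. Furthermore,
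\[
\Hcal\Big(\frac1z\Big)=\frac{1-4y/z}{z^2}\ge-\frac3{z^2},\qquad
\Hcal\Big(\frac q{z^2}\Big)=\frac{1+2q/z-12qy/z^2}{z^2}\ge\frac{1-10q/z}{z^2},
\]
and $\Hcal K^*=80e^{10}H/q$. Therefore
\[
z^2\,\Hcal K\ge5-\frac{80}{1+\eta}+80e^{10-\eta/2}.
\]
The right-hand side is at least one, both for $\eta\ge19$ and for $\eta<19$. This proves (iii).

For (iv), the derivatives of the first two terms of $K$ are bounded by $Cz^{-1-i-j}$, while
\[
|\partial_y^i\partial_q^jK^*|\le Cq^{-i-j}(1+\eta)^3K^*\le Cz^{-i-j}(1+\eta)^6K^*.
\]
This suffices if $(1+\eta)^6\le\lambda^{1/8}$. Otherwise $\lambda\le(1+\eta)^{48}$, and then
\[
(1+\eta)^6K^*\le C(1+\eta)^{55}e^{-\eta/2}/z\le C/z\le CK.\qedhere
\]
\end{proof}

\subsection{Predicting the clock}

Let $\chi$ be a smooth function that equals one near $\Bcal^d$ and has compact support in $\{\|x\|<2\}$. Put $\wh b=\chi b$ and $\wh\rho=\chi\,(c+w\Id)^{1/2}$. These maps are smooth. The first derivatives of $\wh\rho$ are bounded uniformly in $w$ by Lemma~\ref{L:root}, and so are the second derivatives of $\wh c=\wh\rho\wh\rho^\top=\chi^2(c+w\Id)$. On a separate probability space, carrying a Brownian motion $\beta$, solve
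\[
d\xi_r=\wh b(\xi_r)\,dr+\wh\rho(\xi_r)\,d\beta_r,\qquad\xi_0=x.
\]
If $\|x\|\le2$, then $\|\xi_r\|\le2$ for all $r$. Define
\[
m(x)=x^\top\alpha x+\tfrac14\|h(x)\|^2,\qquad A^x_\tau=\int_0^\tau m(\xi_r)\,dr,\qquad\tau_0=\frac{4\log\lambda}\lambda.
\]
By \eqref{eq:g}, $m(X)=\gamma^2+\frac14\|h\|^2$. For large $\lambda$ we have $w+A^x_{\tau_0}\le1$ whenever $\|x\|\le2$. For a function $f$ of $q\in[w,1]$ we may thus set
\[
\av f(\tau,x)=\E[f(w+A^x_\tau)],\qquad\tau\in[0,\tau_0],\quad x\in\Bcal^d.
\]
If $f$ is smooth then so is $\av f$, and the backward Kolmogorov equation for $(\xi,A^x)$ reads
\begin{equation}\label{eq:backward}
(\Gcal-\partial_\tau)\av f=-m\av{f'}+\tfrac12\tr\big((p\alpha-w\Id)\nabla^2\av f\big).
\end{equation}
Here and below, $\nabla$ acts on $x$.

The second derivatives of $\wh\rho$ need not be bounded uniformly in $w$. As in Oleinik's estimates for degenerate parabolic equations (see \citealp[Section~3.2]{SV}), only those of $\wh c$ will matter.

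\begin{lemma}\label{L:der}
Let $\lambda$ be large. Let $f$ be smooth and $F$ continuous on $[w,1]$, with $e^{-4\lambda}\le F\le e^{4\lambda}$ and $|f'(q)|+q|f''(q)|\le F(q)$. Then, on $[0,\tau_0]\times\Bcal^d$,
\[
\|\nabla\av f\|\le\lambda^{-1/3}\av{\sqrt q\,F},\qquad\|\nabla^2\av f\|\le\av F.
\]
\end{lemma}

\begin{proof}
Extend $f$ to a smooth function with compact support. Put $\varphi(\tau,x,q)=\E[f(q+A^x_\tau)]$ and $G(\tau,x,q)=\E[F(q+A^x_\tau)]$ on the compact set
\[
\Dcal=\Big\{(\tau,x,q):0\le\tau\le\tau_0,\ \|x\|\le2,\ w\le q\le1-\tau\max_{\|x'\|\le2}m(x')\Big\}.
\]
Let $\eta_r=(\xi_r,q+A^x_r)$. If $(\tau,x,q)\in\Dcal$, then $(\tau-r,\eta_r)\in\Dcal$ for $r\le\tau$, and $\E[G(\tau-r,\eta_r)]=G(\tau,x,q)$ by the Markov property. Dots will denote derivatives with respect to the starting point $x$ in a fixed unit direction. Put $J=\dot\xi$ and $\Xi=\sup_{r\le\tau_0}\|J_r\|^2\ge1$.

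\emph{Step 1.} We claim that every random variable $\Upsilon$ with values in $[e^{-5\lambda},e^{5\lambda}]$ satisfies
\begin{equation}\label{eq:Holder}
\E[\Xi\Upsilon]\le\lambda^{1/8}\,\E[\Upsilon].
\end{equation}
The process $J$ solves a linear equation with coefficients bounded by $C$. Thus $\log\|J\|$ has drift and volatility bounded by $C$, and the exponential martingale inequality gives $\E[\Xi^k]^{1/k}\le Ce^{Ck\tau_0}$ for $k\ge1$. By H\"older's inequality,
\[
\E[\Xi\Upsilon]\le\E[\Xi^k\Upsilon]^{1/k}\,\E[\Upsilon]^{1-1/k}\le Ce^{Ck\tau_0+10\lambda/k}\,\E[\Upsilon].
\]
For $k=\lambda/\sqrt{\log\lambda}$ the prefactor is $Ce^{C\sqrt{\log\lambda}}$, which is at most $\lambda^{1/8}$ for large $\lambda$.

\emph{Step 2.} Since $m$ is a sum of squares of affine functions, $\|\nabla m\|\le C\sqrt m$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:Adot}
|\dot A_\tau|^2\le C\tau_0\,\Xi\,A^x_\tau.
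\end{equation}
We have $\dot\varphi=\E[f'(q+A^x_\tau)\dot A_\tau]$, and $C\sqrt{\tau_0}\,\lambda^{1/8}\le\lambda^{-1/3}$ for large $\lambda$. Hence \eqref{eq:Holder} and \eqref{eq:Adot} yield
\[
\|\nabla\varphi\|\le\lambda^{-1/3}\,\E\big[\sqrt{q+A^x_\tau}\,F(q+A^x_\tau)\big]\le G\quad\text{on }\Dcal.
\]
Taking $q=w$ proves the first assertion. Clearly also $|\varphi_q|\le G$.

\emph{Step 3.} We have
\begin{equation}\label{eq:second}
\ddot\varphi=\E[f''(q+A^x_\tau)\dot A_\tau^2]+\E[f'(q+A^x_\tau)\ddot A_\tau].
\end{equation}
By \eqref{eq:Holder} and \eqref{eq:Adot}, the first term is at most $C\tau_0\lambda^{1/8}G$ in absolute value. For the second term, write $d\eta=V_0(\eta)\,dr+\sum_kV_k(\eta)\,d\beta^k$, where $V_0=(\wh b,m)$ and $V_k=(\wh\rho_k,0)$, with $\wh\rho_k$ the $k$th column of $\wh\rho$. Let $\partial$ denote the derivative in the variables $(x,q)$, and put $\pi_r=\partial\varphi(\tau-r,\eta_r)$. Differentiating the backward equation once and the equation for $\eta$ twice gives
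\begin{align*}
d\pi&=-\Big((\partial V_0)^\top\pi+\sum_k(\partial V_k)^\top\partial^2\varphi\,V_k\Big)dr+\sum_k\partial^2\varphi\,V_k\,d\beta^k,\\
d\ddot\eta&=\big(\partial V_0\,\ddot\eta+\partial^2V_0[\dot\eta,\dot\eta]\big)dr+\sum_k\big(\partial V_k\,\ddot\eta+\partial^2V_k[\dot\eta,\dot\eta]\big)d\beta^k,\qquad\ddot\eta_0=0.
\end{align*}
In the drift of $\pi^\top\ddot\eta$ all terms containing $\ddot\eta$ cancel, and what remains is
\[
\dr(\pi^\top\ddot\eta)=\nabla\varphi^\top\nabla^2\wh b[J,J]+\varphi_q\nabla^2m[J,J]+\tr(\nabla^2\varphi\,\Theta).
\]
Here $\Theta$ is the symmetric part of $\nabla^2\wh\rho[J,J]\,\wh\rho^\top$. Differentiating $\wh c=\wh\rho\wh\rho^\top$ twice shows that
\[
\Theta=\tfrac12\nabla^2\wh c[J,J]-(\nabla\wh\rho[J])(\nabla\wh\rho[J])^\top,
\]
so $\|\Theta\|\le C\,\Xi$. Let $M=\max_\Dcal\|\nabla^2\varphi\|/G$, which is finite. By Step~2,
\[
|\dr(\pi^\top\ddot\eta)|\le C(1+M)\,\Xi\,G(\tau-r,\eta_r).
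\]
For fixed $w$ all the processes involved have moments of every order, so the stochastic integrals are martingales. The second term in \eqref{eq:second} equals $\E[\pi_\tau^\top\ddot\eta_\tau]$. By \eqref{eq:Holder}, its absolute value is at most $C\tau_0\lambda^{1/8}(1+M)G(\tau,x,q)$. Since the direction was arbitrary, $M\le C\tau_0\lambda^{1/8}(1+M)$. For large $\lambda$ this forces $M\le1$.
\end{proof}

For $0\le y\le5\lambda^2$, define functions of $(\tau,x,y)$ by
\[
\Phi=\av{K(y,\cdot)},\qquad\psi_k=\av{z^{-k}K(y,\cdot)}.
\]
This range contains $\wh Z_t$ for $t\le1$. Derivatives in $y$ commute with $\av{\,\cdot\,}$. We apply Lemma~\ref{L:der} to $f=K$ with $F=2C_0\lambda^{1/8}K/z$, and to $f=K_y$ with $F=2C_0\lambda^{1/8}K/z^2$. Its hypotheses hold by Lemma~\ref{L:K}(i) and (iv). Together with Lemma~\ref{L:K}(iv), this gives for large $\lambda$
\begin{equation}\label{eq:Phi}
\begin{gathered}
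\|\nabla\Phi\|\le\lambda^{-1/5}\psi_{1/2},\qquad\|\nabla\Phi_y\|\le\lambda^{-1/5}\psi_{3/2},\\
\|\nabla^2\Phi\|+|\Phi_y|\le C\lambda^{1/8}\psi_1,\qquad0\le\Phi_{yy}\le C\lambda^{1/8}\psi_2.
\end{gathered}
\end{equation}

\subsection{The weighted estimate}

Fix $t\le1$ and put $t_0=\max(t-\tau_0,0)$. We consider processes indexed by $r\in[t_0,t]$. The functions $\Phi$, $\psi_k$ and their derivatives are evaluated at $(t-r,X_r,\wh Z_r)$.

\begin{lemma}\label{L:drift}
For large $\lambda$, one has $\dr(P\Phi)\le2\gamma^2\Phi-\frac\lambda2P\Phi$.
\end{lemma}

\begin{proof}
By It\^o's formula, \eqref{eq:P} and \eqref{eq:backward}, we have $\dr(P\Phi)=2\gamma^2\Phi+P\Jcal$, where
\begin{align*}
\Jcal={}&-\big(\lambda+4\gamma^2w^{-1}\1_{\{S\le\varepsilon\}}\big)\Phi-\big(\gamma^2+\tfrac14\|h\|^2\big)\av{K_q}\\
&+\big(\tfrac12\|h\|^2+\tfrac12\|\wt h\|^2+\mu Z+\lambda^2D^2+\ell^\top\zeta\big)\Phi_y+\tfrac12\|\zeta\|^2\Phi_{yy}\\
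&+\tfrac12\tr\big((Y\alpha-w\Id)\nabla^2\Phi\big)+(\sigma\ell)^\top\nabla\Phi+(\sigma\zeta)^\top\nabla\Phi_y.
\end{align*}
We first estimate the coefficients. By \eqref{eq:g}, $|\,\|\wt g\|-\gamma\,|\le CD$ and $\|\sigma g\|\le CR\gamma$. Moreover,
\[
2g^\top(\wt g-g)=\|\wt g\|^2-\gamma^2-\|\wt g-g\|^2,\qquad
\|\sigma\wt g\|\le\|\wt\sigma\wt g\|+\|\sigma-\wt\sigma\|\,\|\wt g\|\le C(S+D)(\gamma+D).
\]
It follows that
\begin{equation}\label{eq:coeff}
\begin{aligned}
\tfrac12\|\zeta\|^2&\le2S^2\gamma^2+CS^2(\gamma D+D^2),&\qquad\|\sigma\ell\|&\le C\gamma,\\
|\ell^\top\zeta-2\gamma^2\1_{\{S>\varepsilon\}}|&\le C(\gamma D+D^2+S^2),&\|\sigma\zeta\|&\le CS(S+D)(\gamma+D).
\end{aligned}
\end{equation}

Now consider the leading terms of $\Jcal$. By Lemma~\ref{L:K}(ii), the terms containing $h$ or $\wt h$ have a nonpositive sum, and $\lambda^2D^2\Phi_y\le-\frac12\lambda^2D^2\psi_1$. Since $S^2\le\wh Z$ and $-4\Phi/w\le2\Phi_y$, Lemma~\ref{L:K}(iii) gives
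\[
\gamma^2\Big(-\frac4w\1_{\{S\le\varepsilon\}}\Phi-\av{K_q}+2\,\1_{\{S>\varepsilon\}}\Phi_y+2S^2\Phi_{yy}\Big)\le-\gamma^2\av{\Hcal K}\le-\frac{\gamma^2\psi_1}{C_0\lambda}.
\]
We bound all other terms by \eqref{eq:Phi} and \eqref{eq:coeff}, using that $S^2$, $Z$, $Y/2$ and $w$ are at most $z=\wh Z+q$. The outcome is
\[
\Jcal\le-\lambda\Phi-\frac{\gamma^2\psi_1}{C_0\lambda}-\frac{\lambda^2}2D^2\psi_1
+C\lambda^{1/8}\big(\Phi+(\gamma D+D^2)\psi_1\big)+C\lambda^{-1/5}(\gamma+D)\psi_{1/2}.
\]
By the Cauchy--Schwarz inequality, $\psi_{1/2}\le\sqrt{\Phi\psi_1}$. Young's inequality therefore bounds the last two terms by
\[
\frac{\gamma^2\psi_1}{C_0\lambda}+C\lambda^{5/4}D^2\psi_1+C\lambda^{3/5}\Phi.
\]
Hence $\Jcal\le-\lambda\Phi/2$ for large $\lambda$.
\end{proof}

\begin{lemma}\label{L:source}
For large $\lambda$, one has $\E\int_{t_0}^t\gamma^2\Phi\,dr\le C\lambda^2$.
\end{lemma}

\begin{proof}
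For $y\in[0,1]$ let $\Psi=\av{\log(y+5q)}$ and $\Lambda=\Psi_y=\av{(y+5q)^{-1}}$. Lemma~\ref{L:der}, with $F=10(y+5q)^{-1}$ and $F=15(y+5q)^{-2}$ respectively, gives
\[
(y+w)\|\nabla^2\Psi\|\le C,\qquad y\|\nabla\Lambda\|\le C\av{(y+5q)^{-1/2}}\le C\sqrt\Lambda.
\]
Evaluate these functions at $(t-r,X_r,Y_r)$. By It\^o's formula and \eqref{eq:backward},
\[
\dr(\Psi)=\big(\|h\|^2+\mu Y-5m(X)\big)\Lambda+2Y\gamma^2\Psi_{yy}+\tfrac12\tr\big((Y\alpha-w\Id)\nabla^2\Psi\big)+2R(\sigma g)^\top\nabla\Lambda.
\]
Here $\|h\|^2-5m(X)\le-5\gamma^2$, $Y\Lambda\le1$, $\Psi_{yy}\le0$, and $R\|\sigma g\|\le CY\gamma$. Thus
\[
\dr(\Psi)\le-5\gamma^2\Lambda+C+C\gamma\sqrt\Lambda\le-4\gamma^2\Lambda+C.
\]
Since $|\Psi|\le\lambda$, taking expectations gives $\E\int_{t_0}^t\gamma^2\Lambda\,dr\le C\lambda$. Finally, $Y+5q\le5(\wh Z+q)$, so $\Phi\le5C_0\lambda\Lambda$ by Lemma~\ref{L:K}(i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
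By Lemma~\ref{L:K}(i), we have $P\Phi\ge Q_t$ at time $r=t$, and $P\Phi\le C_0\lambda Q_{t_0}$ at time $r=t_0$. The local martingale part of $P\Phi$ is a martingale, because $P$ has all moments and the other factors are bounded for fixed $\lambda$ and $\varepsilon$. Lemmas~\ref{L:drift} and~\ref{L:source} therefore give
\[
\E[Q_t]\le C_0\lambda\,e^{-\lambda(t-t_0)/2}\,\E[Q_{t_0}]+C\lambda^2.
\]
If $t\le\tau_0$, then $Q_{t_0}=Q_0=0$. Otherwise $e^{-\lambda(t-t_0)/2}=\lambda^{-2}$. Hence the finite number $\overline Q=\sup_{t\le1}\E[Q_t]$ satisfies $\overline Q\le C_0\lambda^{-1}\overline Q+C\lambda^2$. For $\lambda\ge2C_0$ this gives $\overline Q\le C\lambda^2$, which proves the proposition and with it Theorem~\ref{T:main}.
\end{proof}

\end{document}
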